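\documentclass{amsart}
\usepackage{amssymb}

\title{Bicommutants and reflexivity in corona algebras: the general case of Pedersen's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{InnerTh}{Theorem}
\newenvironment{Th}[1]
{\renewcommand\theInnerTh{#1}\InnerTh}
{\endInnerTh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\Mul}{\mathcal{M}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
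\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\her}{her}

\begin{document}

\begin{abstract}
G.~Pedersen asked in 1988 whether Voiculescu's bicommutant theorem holds in
every simple corona algebra of a $\sigma$-unital C*-algebra $\B$. We show that
it does, and that the theorem holds in $\Mul(\B)/\B$ exactly when this algebra
is prime. We also determine all $\sigma$-unital $\B$ for which Voiculescu's
stronger reflexivity theorem holds. For simple $\B$, this happens only if $\B$
is the algebra of compact operators or is purely infinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be the C*-algebra of compact operators on $\ell^2$. For a subalgebra
$\A$ of a unital C*-algebra $\D$, write $\A'$ and $\A''$ for its commutant and
bicommutant relative to $\D$. Let $\Lat(\A)$ be the set of projections
$p\in\D$ with $(1-p)\A p=0$, and let $\Alg(\Lat(\A))$ be the set of $x\in\D$
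with $(1-p)xp=0$ for all such $p$. We call $\A$ \emph{reflexive} if
$\A=\Alg(\Lat(\A))$. A reflexive sub-C*-algebra satisfies $\A''=\A$, since
$\Lat(\A)$ then consists of the projections of $\A'$. From his noncommutative
Weyl--von Neumann theorem, D.~Voiculescu deduced:

\begin{Th}{A}
(\cite{Voiculescu}, Theorem 1.8 and Corollary 1.9)
Separable unital norm-closed subalgebras of the Calkin algebra
$\bb(\ell^2)/\K$ are reflexive. In particular, the self-adjoint ones satisfy
$\A''=\A$.
\label{Th:A}
\end{Th}

Let $\B$ be a $\sigma$-unital C*-algebra, with multiplier algebra $\Mul(\B)$
and corona algebra $\Q(\B)=\Mul(\B)/\B$. G.~K.~Pedersen asked
(\cite{PedersenCC}, Remark 10.11) whether the bicommutant statement holds in
$\Q(\B)$ whenever $\Q(\B)$ is simple.

Giordano and Ng \cite{GN} answered the question for stable $\B$, by proving
both parts of Theorem \ref{Th:A} when $\B$ is stable, simple and purely
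infinite. Ng \cite{Ng} treated simple nuclear subalgebras of the corona of a
stable Razak algebra, and Kucerovsky and Mathieu \cite{KM} obtained the
bicommutant statement for separable simple nuclear $\B$. There are analogues
for hereditary subalgebras \cite{EKher}, for ultraproducts
\cite{FarahBicommutant} and for properly infinite factors \cite{HMS}.

We determine, for each part of Theorem \ref{Th:A}, all the $\sigma$-unital
C*-algebras to whose corona it extends.

\begin{Th}{B}
Let $\B$ be a nonunital $\sigma$-unital C*-algebra. Then $\A''=\A$ for every
separable unital sub-C*-algebra $\A$ of $\Q(\B)$ if and only if $\Q(\B)$ is
prime. This is the case if $\Q(\B)$ is simple, and also if $\B$ is prime.
\label{Th:B}
\end{Th}

So Pedersen's question has a positive answer. We also obtain a distance
formula, and we compute $\A''$ when the corona is not prime. Reflexivity turns
out to be much more restrictive. Below, $\preceq$ denotes Cuntz
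subequivalence in $\Mul(\B)$.

\begin{Th}{C}
For a nonunital $\sigma$-unital C*-algebra $\B$, the following are equivalent:
\begin{enumerate}
\item Every separable unital norm-closed subalgebra of $\Q(\B)$ is reflexive.
\item For every such subalgebra $\A$ and every $x\in\Q(\B)$, there is
$p\in\Lat(\A)$ with $\|(1-p)xp\|=\dist(x,\A)$.
\item For every sequence $\{d_n\}$ in $\Mul(\B)_+\setminus\B$, there is a
nonzero $b\in\B_+$ with $b\preceq d_n$ for all $n$.
\end{enumerate}
If $\B$ is simple, these conditions hold if and only if $\B\cong\K$ or $\B$ is
purely infinite.
\label{Th:C}
\end{Th}

The last statement contains the converse of the reflexivity theorem of
\cite{GN}. In particular, there are simple corona algebras in which
reflexivity fails, so that Pedersen's question cannot be settled in general
by the route taken in \cite{Voiculescu} and \cite{GN}.

The paper is organized as follows. Section 2 collects classical results and
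three lemmas on corona algebras.

In Section 3 we prove Theorem \ref{Th:B}. The proof joins Hadwin's asymptotic
double commutant theorem \cite{Hadwin} to a convexity argument used by Farah
in \cite{FarahBicommutant} and to an instance of the countable degree-1
saturation of Farah and Hart \cite{FH} (see also \cite{EV}). For simple
$\Q(\B)$, the equality $\A''=\A$ can also be deduced by combining the main
theorems of \cite{FarahBicommutant} and \cite{FH}, although we have not seen
this recorded.

In Section 4 we show that (3) implies (2) in Theorem \ref{Th:C}, by an
absorption argument in the tradition of \cite{Arveson}, \cite{Kasparov} and
\cite{EK}. In Section 5 we construct a nonreflexive algebra when (3) fails,
using property (T), and we complete the proof of Theorem \ref{Th:C}.

\section{Preliminaries on representations and corona algebras}

We first state three classical results in the form in which they will be
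used. Ideals are closed and two-sided, and a unital subalgebra contains the
unit of the ambient algebra.

\begin{thm}
Let $\C$ be a separable unital C*-algebra, $\A\subseteq\C$ a unital
norm-closed subalgebra, $x\in\C$, and $\theta:\C\to\bb(\hh)$ a unital
representation.
\begin{enumerate}
\item (\cite{Voiculescu}) Suppose that $\theta(c)$ is noncompact for all
$c\neq0$. For every unital representation $\sigma$ of $\C$ on $\ell^2$, there
are isometries $V_n:\ell^2\to\hh$ with $\|\theta(c)V_n-V_n\sigma(c)\|\to0$ for
all $c\in\C$.
\item (\cite{Arveson}, pages 344--345; see \cite{GN}, Lemma 3.2) There are a
unital representation $\sigma$ of $\C$ on $\ell^2$ and a projection $q$ such
that $(1-q)\sigma(\A)q=0$ and $\|(1-q)\sigma(x)q\|_{ess}\geq\dist(x,\A)$.
\item (\cite{Hadwin}) If $\A$ is self-adjoint and
$\theta(x)\notin\theta(\A)$, there are positive contractions $Y_n\in\bb(\hh)$
with $\|[Y_n,\theta(a)]\|\to0$ for all $a\in\A$ and
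$\inf_n\|[Y_n,\theta(x)]\|>0$.
\end{enumerate}
\label{thm:classical}
\end{thm}

Statements (1) and (3) are usually given for separable $\hh$. The general case
follows by restricting to a sufficiently large separable reducing subspace.
In (3), one passes from a bounded sequence to positive contractions by taking
real or imaginary parts, translating and rescaling.

We also use Glimm's lemma (see \cite{KR}, Proposition 4.10): a C*-algebra with
an irreducible representation of dimension at least $m$ receives a nonzero
*-homomorphism from $C_0((0,1])\otimes M_m$, and hence a completely positive
order zero map of norm one from $M_m$.

From now on, $\B$ is a nonunital $\sigma$-unital C*-algebra,
$\pi:\Mul(\B)\to\Q(\B)$ is the quotient map, and $\{e_n\}$ is an approximate
unit of $\B$ with $e_{n+1}e_n=e_n$. A \emph{sequence of windows} is a sequence
\[
r_k=e_{j_k}-e_{i_k},\qquad i_1<j_1<i_2<j_2<\cdots.
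\]
The $r_k$ are pairwise orthogonal positive contractions, and $e_mr_k=0$ when
$i_k>m$. Windows are always chosen inductively, using the facts that
$e_j-e_i\to1-e_i$ strictly as $j\to\infty$ and that the norm is strictly lower
semicontinuous. If $s_k\in\overline{r_k\B r_k}$ is a bounded sequence, then
$\sum s_k$ converges strictly and
\begin{equation}
\Big\|\pi\Big(\sum_k s_k\Big)\Big\|=\limsup_k\|s_k\|.
\label{eq:windows}
\end{equation}

\begin{lem}
Let $\{t_n\}$ be a bounded sequence in $\B$ tending strictly to $0$. There is
an infinite set $N\subseteq\mathbb N$ such that, for every infinite
$N'\subseteq N$, the series $\sum_{n\in N'}t_n$ converges strictly and its
image in $\Q(\B)$ has norm $\limsup_{n\in N'}\|t_n\|$. One set $N$ can be
chosen for countably many such sequences.
\label{lem:hump}
\end{lem}

\begin{proof}
Choose $i_k$, $n_k$ and $j_k$ in turn so that
$\|t_{n_k}-r_kt_{n_k}r_k\|<2^{-k}$, and apply (\ref{eq:windows}). Adding
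finitely many elements to $N$ does not affect the conclusion, so a diagonal
argument gives the last statement.
\end{proof}

\begin{lem}
If $d\B d'\neq0$ for all $d,d'\in\Mul(\B)_+\setminus\B$, then $\Q(\B)$ is
prime. In particular, $\Q(\B)$ is prime if $\B$ is prime.
\label{lem:prime}
\end{lem}

\begin{proof}
Let $a,a'\in\Mul(\B)$ be positive contractions with
$\|\pi(a)\|=\|\pi(a')\|=1$. Put $a_n=(1-e_n)a(1-e_n)$ and
$a_n'=(1-e_n)a'(1-e_n)$. By hypothesis, there is $z_n$ of norm one in
$(a_n-\frac34)_+\B(a_n'-\frac34)_+$. Then $\|a_nz_na_n'-z_n\|\leq\frac12$, so
that $t_n=(1-e_n)z_n(1-e_n)$ satisfies $\|at_na'\|\geq\frac12$. Lemma
\ref{lem:hump}, applied to $\{t_n\}$ and $\{at_na'\}$, gives $t\in\Mul(\B)$
with $\pi(ata')\neq0$.
\end{proof}

\begin{lem}
Suppose that $\Q(\B)$ is prime, and let $\C\subseteq\Q(\B)$ be a separable
sub-C*-algebra. Then $\Q(\B)$ has an irreducible representation $\theta$ such
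that $\theta(c)$ is noncompact for every nonzero $c\in\C$.
\label{lem:irrep}
\end{lem}

\begin{proof}
Given $c=\pi(X)$, choose windows with $\|r_kX\|\geq\|c\|-1/k$, and apply Lemma
\ref{lem:hump} to $\{r_kX\}$. Split $N$ into infinite sets $N_1,N_2,\dots$.
The elements $s_i=\pi(\sum_{k\in N_i}r_k)$ are pairwise orthogonal positive
contractions with $\|s_ic\|=\|c\|$.

Do this for every $c$ in a countable dense subset of $\C\setminus\{0\}$. For
each of the countably many products $y=s_ic$ and each $n$, the primitive
ideals $P$ of $\Q(\B)$ with $\|y+P\|>(1-1/n)\|y\|$ form a nonempty open set.
This set is dense, because $\Q(\B)$ is prime. The primitive ideal space of a
C*-algebra is a Baire space (\cite{PedersenBook}, 4.3.5), so some irreducible
representation $\theta$ preserves the norms of all these products. As
$\theta(s_i)\to0$ strongly, $\|\theta(c)\|_{ess}=\|c\|$ for $c$ in our dense
set, and hence for all $c\in\C$.
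\end{proof}

\section{Pedersen's question}

The two lemmas of this section turn operators which almost commute with $\A$
in an irreducible representation into an element of $\A'$. They lead to
Theorem \ref{thm:main1} and Corollary \ref{cor:Pedersen}, which together
contain Theorem \ref{Th:B}. The first lemma is a version of the convexity
argument of \cite{FarahBicommutant}, Section 3.

\begin{lem}
Let $\theta:\D\to\bb(\hh)$ be an irreducible representation of a C*-algebra,
let $a_1,\dots,a_m,x\in\D$, and let $Y\in\bb(\hh)$ be a positive contraction
with $\max_l\|[Y,\theta(a_l)]\|<\epsilon$ and $\|[Y,\theta(x)]\|>\delta$. Then
there is a positive contraction $y\in\D$ with $\max_l\|[y,a_l]\|<\epsilon$ and
$\|[y,x]\|>\delta$.
\label{lem:Day}
\end{lem}

\begin{proof}
Identify $\bb(\hh)$ with the direct summand of $\D^{**}$ determined by
$\theta$, so that $[Y,d]=[Y,\theta(d)]$ for $d\in\D$. Choose $\omega\in\D^*$ of
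norm one with $\operatorname{Re}\omega([Y,x])>\delta$. By Kaplansky's density
theorem, $Y$ lies in the weak* closure of the convex set
\[
Z=\{y\in\D: 0\leq y\leq1,\ \operatorname{Re}\omega([y,x])>\delta\}.
\]
Suppose that $\{([y,a_l])_l:y\in Z\}$ misses the open $\epsilon$-ball of
$\D^m$. Then some functional of norm one has real part at least $\epsilon$ on
this set. By weak* continuity, the same holds at $([Y,a_l])_l$, which has norm
less than $\epsilon$. This is a contradiction.
\end{proof}

The second lemma is a special case of \cite{FH}, Theorem 1.4. We give a
direct proof.

\begin{lem}
Let $\A\subseteq\Q(\B)$ be a separable subalgebra and $x\in\Q(\B)$. Suppose
that there are positive contractions $y_n\in\Q(\B)$ with $\|[y_n,a]\|\to0$ for
all $a\in\A$ and $\liminf\|[y_n,x]\|\geq\delta$. Then there is a positive
contraction $y\in\A'$ with $\|[y,x]\|\geq\delta$.
\label{lem:saturation}
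\end{lem}

\begin{proof}
Lift $y_n$ to a positive contraction $Y_n$, lift $x$ to $X$, and lift a dense
sequence of $\A$ to $\{A_l\}$. After passing to a subsequence,
$\|\pi([Y_n,A_l])\|<1/n$ for $l\leq n$, and $\|\pi([Y_n,X])\|>\delta-1/n$. Let
$\{f_j\}$ be an increasing approximate unit of $\B$ which is quasicentral for
$X$ and all the $A_l$. For each $n$, choose $i\geq n$ such that
\[
\|(1-f_j)[Y_n,A_l]\|,\quad \|[f_j,A_l]\|,\quad \|[f_j,X]\|\ <\ 1/n
\qquad(j\geq i,\ l\leq n).
\]
Then choose $j>i$ such that $g_n=f_j-f_i$ satisfies
$\|g_n[Y_n,X]g_n\|>\delta-1/n$.

The positive contractions $t_n=g_nY_ng_n\in\B$ tend strictly to $0$. They
satisfy $\|[t_n,A_l]\|\to0$ for each $l$, and
$\liminf\|[t_n,X]\|\geq\delta$. Apply Lemma \ref{lem:hump} to $\{t_n\}$,
$\{[t_n,X]\}$ and the sequences $\{[t_n,A_l]\}_n$, and put
$y=\pi(\sum_{n\in N}t_n)$.
\end{proof}

\begin{thm}
For every separable unital sub-C*-algebra $\A$ of $\Q(\B)$,
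\begin{equation}
\A''=\{x:\theta(x)\in\theta(\A)\text{ for every irreducible representation
$\theta$ of }\Q(\B)\}.
\label{eq:bicommutant}
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item $\Q(\B)$ is prime.
\item For every such $\A$ and every $x\in\Q(\B)$, there is a positive
contraction $y\in\A'$ with $\|[y,x]\|=\dist(x,\A)$.
\item $\A''=\A$ for every such $\A$.
\end{enumerate}
\label{thm:main1}
\end{thm}

With Lemma \ref{lem:prime}, this answers Pedersen's question:

\begin{cor}
If $\Q(\B)$ is simple, or if $\B$ is prime (for instance simple), then
$\A''=\A$ for every separable unital sub-C*-algebra $\A$ of $\Q(\B)$.
\label{cor:Pedersen}
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If $x$ lies in the right-hand side of (\ref{eq:bicommutant}) and $y\in\A'$,
then $[x,y]$ vanishes in every irreducible representation. Hence $x\in\A''$.
Conversely, suppose that $\theta(x)\notin\theta(\A)$ for some irreducible
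$\theta$. Theorem \ref{thm:classical}(3) and Lemmas \ref{lem:Day} and
\ref{lem:saturation}, applied in this order, give $y\in\A'$ with $[y,x]\neq0$.

(1)$\Rightarrow$(2). Let $\C=C^*(\A,x)$. Take $\theta$ from Lemma
\ref{lem:irrep}, $\sigma$ and $q$ from Theorem \ref{thm:classical}(2), and
$V_n$ from Theorem \ref{thm:classical}(1). The projections $Y_n=V_nqV_n^*$
satisfy
\[
\|[Y_n,\theta(c)]\|\to\|[q,\sigma(c)]\|\qquad(c\in\C).
\]
The limit is $0$ for $c\in\A$, since $\A$ is self-adjoint, and it is at least
$\dist(x,\A)$ for $c=x$. By Lemmas \ref{lem:Day} and \ref{lem:saturation},
there is a positive contraction $y\in\A'$ with $\|[y,x]\|\geq\dist(x,\A)$.
Equality holds because $\|[y,x]\|=\|[y-\frac12,x-a]\|\leq\|x-a\|$ for all
$a\in\A$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Suppose that $a$ and $b$ are positive elements of norm
one in two orthogonal ideals of $\Q(\B)$, and let $\A=C^*(1,a+b)$. Every
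irreducible representation annihilates $a$ or $b$, so $a\in\A''$ by
(\ref{eq:bicommutant}). The algebra $C^*(1,a,b)$ has characters sending
$(a,b)$ to $(1,0)$ and to $(0,1)$. They agree on $\A$, so $a\notin\A$.
\end{proof}

\section{Generalization of Voiculescu's reflexivity theorem}

The elements of $\A'$ found above need not be projections. In this section we
produce invariant projections under condition (3) of Theorem \ref{Th:C}, which
plays here the role that pure largeness \cite{EK} plays in \cite{GN}.

\begin{df}
We say that $\B$ has the \emph{lower bound property} if, for every sequence
$\{d_n\}$ in $\Mul(\B)_+\setminus\B$, there is a nonzero $b\in\B_+$ with
$b\preceq d_n$ for all $n$.
\end{df}

If $d\B d'=0$, then $d$ and $d'$ generate orthogonal ideals of $\Mul(\B)$, and
so have no common nonzero lower bound. By Lemma \ref{lem:prime}, the lower
bound property therefore implies that $\Q(\B)$ is prime.

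\begin{prop}
Suppose that $\B$ has the lower bound property. Let $\C\subseteq\Q(\B)$ be a
separable unital sub-C*-algebra, and $\sigma$ a unital representation of $\C$
on $\ell^2$. Then there is a *-homomorphism $\Lambda:\bb(\ell^2)\to\Q(\B)$,
with kernel contained in $\K$, such that
\[
c\Lambda(T)=\Lambda(\sigma(c)T)\qquad(c\in\C,\ T\in\bb(\ell^2)).
\]
\label{prop:absorb}
\end{prop}

\begin{proof}
Let $\E\subseteq\Mul(\B)$ be a separable unital sub-C*-algebra which contains
all the $e_n$ and satisfies $\pi(\E)=\C$. Let $\{c_l\}$ be dense in its unit
ball, with $c_1=1$. We write $\sigma$ also for $\sigma\circ\pi$ on $\E$. Take
$\theta$ from Lemma \ref{lem:irrep}.

\emph{Step 1: excision.} Fix $k$. By Theorem \ref{thm:classical}(1), there are
orthonormal vectors $\xi_1,\dots,\xi_k$ with
\[
|\langle\theta\pi(c_l)\xi_j,\xi_i\rangle-\sigma(c_l)_{ij}|<k^{-2}
\qquad(i,j,l\leq k).
\]
By Kadison's transitivity theorem, $\xi_i=\theta\pi(u_{k,i})\xi_1$ for some
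unitaries $u_{k,i}\in\Mul(\B)$. The vector $\xi_1$ defines a pure state
$\omega$ of $\Mul(\B)$ which vanishes on $\B$. By the excision theorem
(\cite{AAP}, Proposition 2.2), there is a positive contraction $h\in\Mul(\B)$
with $\omega(h)=1$ and $\|h(y-\omega(y))h\|<k^{-2}$ for the finitely many
elements $y=u_{k,i}^*c_lu_{k,j}$, $i,j,l\leq k$.

Put $d_k=(h-1+k^{-2})_+$. Then $d_k\notin\B$, since $\omega(d_k)=k^{-2}$.
Every contraction $z\in\overline{d_k\B}$ satisfies $\|hz-z\|\leq k^{-2}$, and
therefore
\begin{equation}
\|z^*u_{k,i}^*c_lu_{k,j}z-\sigma(c_l)_{ij}z^*z\|\leq6k^{-2}
\qquad(i,j,l\leq k).
\label{eq:excision}
\end{equation}

\emph{Step 2: a common Hilbert module.} Choose a nonzero $b\in\B_+$ with
$b\preceq d_k$ for all $k$. Let $g_k:[0,\infty)\to[0,1]$ be continuous, equal
to $0$ on $[0,1/k]$ and to $1$ on $[2/k,\infty)$. By \cite{Rordam},
Proposition 2.4, $(b-\frac1{2k})_+=s^*d_ks$ for some $s\in\Mul(\B)$.
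Multiplying $d_k^{1/2}s$ on the right by a suitable function of $b$, we get
$z_k\in\overline{d_k\B}\cap\overline{\B b}$ with $z_k^*z_k=g_k(b)$.

Consider the Hilbert $\B$-module $X=\ell^2\otimes\overline{b\B}$, whose algebra
of compact operators is $\K\otimes\overline{b\B b}$. Define compact operators
\[
w_k:X\to\B,\qquad w_k\big((\zeta_i)_i\big)=\sum_{i\leq k}u_{k,i}z_k\zeta_i.
\]
Let $q_k$ be the projection of $\ell^2$ onto the first $k$ coordinates. By
(\ref{eq:excision}), the $w_k$ are uniformly bounded and
\[
\|w_k^*cw_k-q_k\sigma(c)q_k\otimes g_k(b)\|\to0\qquad(c\in\E).
\]
Thus $w_k^*cw_k\to\sigma(c)\otimes1$ strictly. Taking $c=e_n^2$, we also see
that $\|e_nw_k\|\to0$ for each $n$. Hence $\|w_k^*v\|\to0$ for every compact
operator $v:X\to\B$.

\emph{Step 3: summation.} A quasicentral approximate unit gives, as in
\cite{Arveson}, positive compact operators $t_j$ on $X$ such that
$\sum t_j^2=1$ strictly and $\sum_j\|[t_j,\sigma(c_l)\otimes1]\|<\infty$ for
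each $l$. By Step 2, we can choose $k_1<k_2<\cdots$ inductively so that the
operators $v_j=w_{k_j}t_j$ satisfy $\|e_jv_j\|<2^{-j}$ and
\begin{equation}
\|v_i^*c_lv_j-\delta_{ij}\,t_j(\sigma(c_l)\otimes1)t_j\|<4^{-\max(i,j)}
\qquad\text{whenever }l\leq\max(i,j).
\label{eq:summable}
\end{equation}
These bounds are summable over $i$ and $j$. The case $l=1$ shows that the
partial sums of $\sum v_j$ are bounded and converge pointwise on $X$. Their
adjoints converge on each $e_n\B$, and hence on $\B$. So $W=\sum v_j$ is an
adjointable operator from $X$ to $\B$.

By (\ref{eq:summable}) and the choice of the $t_j$, the operator
$W^*cW-\sigma(c)\otimes1$ is compact for $c=c_l$, and hence for all $c\in\E$.
In particular, $W^*W-1$ is compact. If $Y=cW-W(\sigma(c)\otimes1)$, then
expanding shows that $Y^*Y$ is compact, so $Y$ is compact. Therefore
\[
\Lambda(T)=\pi\big(W(T\otimes1)W^*\big)
\]
defines a *-homomorphism satisfying the required identity. If $\Lambda(T)=0$,
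then $T\otimes1$ is compact on $X$. As $b\neq0$, this forces $T\in\K$.
\end{proof}

\begin{thm}
Suppose that $\B$ has the lower bound property. Let $\A\subseteq\Q(\B)$ be a
separable unital norm-closed subalgebra, and let $x\in\Q(\B)$. Then
$\|(1-p)xp\|=\dist(x,\A)$ for some $p\in\Lat(\A)$.
\label{thm:main2}
\end{thm}

\begin{proof}
For $\C=C^*(\A,x)$, take $\sigma$ and $q$ from Theorem \ref{thm:classical}(2),
and $\Lambda$ from Proposition \ref{prop:absorb}. Put $p=\Lambda(q)$. Then
\[
(1-p)cp=\Lambda\big((1-q)\sigma(c)q\big)\qquad(c\in\C).
\]
So $p\in\Lat(\A)$. Since $\|\Lambda(T)\|\geq\|T\|_{ess}$, we get
$\|(1-p)xp\|\geq\dist(x,\A)$. The reverse inequality holds because
$(1-p)xp=(1-p)(x-a)p$ for all $a\in\A$.
\end{proof}

\section{The obstruction to reflexivity}

We now show that the lower bound property is necessary. Three lemmas prepare
the proof of Theorem \ref{thm:main3}. The first extracts, from an invariant
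projection, a projection $f$ which annihilates a prescribed ideal. The second
turns $f$ into a sequence of projections, each close to the next. The third
allows us to place the $n$th of these below $d_n$.

\begin{lem}
Let $\D\subseteq\Q(\B)$ be a unital sub-C*-algebra, $\C_0$ a unital
C*-algebra, and $\mu:\D\to M_2(\C_0)$ a surjective *-homomorphism with kernel
$\J$. Let $\A\subseteq\D$ be the inverse image of the upper triangular
matrices. For every $p\in\Lat(\A)$, there is a projection $f\in\D'$ such that
$f\J=0$ and $p$ commutes with every $y\in\D$ satisfying $fy=0$.
\label{lem:triangular}
\end{lem}

\begin{proof}
Represent $\Q(\B)$ faithfully and unitally on a Hilbert space $\LL$, and let
$z$ be the projection onto $(\J\LL)^\perp$. The projection $p$ commutes with
$\A\cap\A^*$, which contains $\J$. So $z$ commutes with $p$ and with $\D$. For
$y\in\D$, the operator $y(1-z)$ is a strong limit of elements of $\J$, and so
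commutes with $p$.

On $z\LL$, the algebra $\D$ acts through $M_2(\C_0)$. In the resulting
decomposition $z\LL=\LL_0\oplus\LL_0$, we have $pz=p_1\oplus p_2$, where the
$p_i$ commute with $\C_0$. Invariance under the matrix unit $E_{12}$ gives
$p_2\leq p_1$. Let $v\in\D$ lift $E_{12}$, and put $w=[p,v]$ and
$f=w^*w+ww^*\in\Q(\B)$. Then $f$ vanishes on $(1-z)\LL$ and equals
$(p_1-p_2)\oplus(p_1-p_2)$ on $z\LL$. So $f$ is a projection which commutes
with $\D$ and $p$ and annihilates $\J$. Finally,
$p(1-f)=p(1-z)+(p_2\oplus p_2)$ commutes with $\D$, which gives the last
assertion.
\end{proof}

Let $\Gamma=SL_3(\mathbb Z)$. By property (T) (see \cite{BHV}), there are a
finite set $\Sigma\subseteq\Gamma$ and $\kappa>0$ such that, in every unitary
representation $U$, each vector $\zeta$ is within distance
$\kappa\max_{g\in\Sigma}\|U(g)\zeta-\zeta\|$ of the invariant vectors.

Let $\ell_n$ be the $n$th prime. The group $\Gamma$ acts doubly transitively
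on the projective plane over $\mathbb F_{\ell_n}$. The functions of mean zero
on this plane therefore carry an irreducible representation $(\rho_n,\hh_n)$
of dimension $\nu_n=\ell_n^2+\ell_n$. By Bertrand's postulate,
$\nu_n<\nu_{n+1}<4\nu_n$. Put $\hh=\bigoplus\hh_n$ and $\rho=\bigoplus\rho_n$.
Let $P_n$ be the projection onto $\hh_n$, and let $Q_k=P_1+\dots+P_k$. Fix an
isometry $S$ of $\hh$ with $S\hh_n\subseteq\hh_{n+1}$ for all $n$.

For an operator $F$ on a Hilbert space $\hh\otimes\LL$, define
\[
F_n=(\mathrm{tr}_n\otimes\mathrm{id})\big((P_n\otimes1)F(P_n\otimes1)\big)
\in\bb(\LL),
\]
where $\mathrm{tr}_n$ is the normalized trace of $\bb(\hh_n)$.

The use of property (T) together with Schur's lemma in the next proof goes
back to Wassermann \cite{Wassermann}; see also \cite{Ozawa}. It was applied
to commutants in corona algebras by Farah \cite{FarahT} and by Farah and
Szab\'o \cite{FS}. The isometry $S$ serves to link consecutive
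representations.

\begin{lem}
Let $F$ be a positive contraction on $\hh\otimes\LL$. Suppose that
$\|X(P_n\otimes1)\|\to0$ when $X$ is any of the operators
\begin{equation}
F^2-F,\qquad[F,S\otimes1],\qquad[F,\rho(g)\otimes1]\quad(g\in\Gamma).
\label{eq:small}
\end{equation}
Then $\|F_n^2-F_n\|\to0$ and $\|F_{n+1}-F_n\|\to0$.
\label{lem:T}
\end{lem}

\begin{proof}
On $\overline\hh\otimes\hh\otimes\LL$, consider $\hat F=1\otimes F$ and the
representation $U=\bar\rho\otimes\rho\otimes1$. Let
$\Omega_n=\nu_n^{-1/2}\sum_i\bar\xi_i\otimes\xi_i$, where $\{\xi_i\}$ is an
orthonormal basis of $\hh_n$, and define an isometry by
$V_n\eta=\Omega_n\otimes\eta$ for $\eta\in\LL$. Then $V_n^*\hat FV_n=F_n$ and
$U(g)V_n=V_n$, so that
\[
\|U(g)\hat FV_n-\hat FV_n\|=\|[U(g),\hat F]V_n\|
\leq\|[F,\rho(g)\otimes1](P_n\otimes1)\|\to0.
\]
The range of $\hat FV_n$ lies in $\overline{\hh_n}\otimes\hh\otimes\LL$. The
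$\rho_m$ are irreducible and pairwise inequivalent, so by Schur's lemma the
invariant vectors of this space form the range of $V_n$. Property (T) now
gives
\begin{equation}
\|\hat FV_n-V_nF_n\|=\|(1-V_nV_n^*)\hat FV_n\|\to0.
\label{eq:intertwine}
\end{equation}
Hence $F_n^2-F_n=V_n^*(\hat F^2-\hat F)V_n+o(1)$ tends to $0$.

Let $Z=\bar S\otimes S\otimes1$. Then $V_{n+1}^*ZV_n$ is the scalar
$\gamma_n=(\nu_n/\nu_{n+1})^{1/2}\geq\frac12$. By (\ref{eq:intertwine}),
\[
\gamma_n(F_{n+1}-F_n)=V_{n+1}^*[\hat F,Z]V_n+o(1).
\]
This tends to $0$, since $\|[\hat F,Z]V_n\|\leq\|[F,S\otimes1](P_n\otimes1)\|$.
\end{proof}

\begin{lem}
Suppose that $\Q(\B)$ is prime, and let $\{d_n\}$ be a sequence in
$\Mul(\B)_+\setminus\B$. There are windows $r_k$ and completely positive order
zero maps $\phi_k:\bb(Q_k\hh)\to\overline{r_k\B r_k}$ of norm one such that
$\sum_{k=n}^l\phi_k(1)\preceq d_n$ whenever $n\leq l$.
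\label{lem:blocks}
\end{lem}

\begin{proof}
Write $\her(a)=\overline{a\Mul(\B)a}$. If $a\in\Mul(\B)_+\setminus\B$, then by
Lemma \ref{lem:irrep}, $\pi(a)$ has infinite rank in some irreducible
representation of $\Q(\B)$. So $\pi(\her(a))$ has an infinite dimensional
irreducible representation.

Put $s_0=1$. Given $s_{k-1}\in\Mul(\B)_+\setminus\B$, primeness provides
$z\in\Mul(\B)$ such that
\[
a_k=s_{k-1}zd_k^2z^*s_{k-1}\notin\B.
\]
Choose a self-adjoint element of $\her(a_k)$ whose image in $\Q(\B)$ has
nonzero positive and negative parts. Let $g_k$ and $s_k$ be its own positive
and negative parts. This defines pairwise orthogonal elements
$g_k\in\Mul(\B)_+\setminus\B$, with $g_k\in\her(a_n)$ for $k\geq n$. Hence
\[
g_n\oplus\dots\oplus g_l\preceq a_n\preceq d_n.
\]

Now choose the windows. Let $m=\dim Q_k\hh$ and, given $i_k$, let
$g=(1-e_{i_k})g_k(1-e_{i_k})\notin\B$. The irreducible representations of $\B$
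extend to a separating family of representations of $\Mul(\B)$. In one of
them $g$ has rank at least $m$; otherwise $\her(g)$ would be subhomogeneous,
contrary to the first paragraph. For $j_k$ large, $r_kg_kr_k$ also has rank at
least $m$ in that representation. Glimm's lemma gives an order zero map
$\phi_k$ of norm one into $\her(r_kg_kr_k)$. As $\phi_k(1)\preceq g_k$, the
lemma follows.
\end{proof}

\begin{thm}
If $\B$ does not have the lower bound property, then $\Q(\B)$ has a separable
unital norm-closed subalgebra which is not reflexive.
\label{thm:main3}
\end{thm}

Together with Theorem \ref{thm:main2}, this has the following concrete
consequence.

\begin{cor}
Suppose that $\B$ is either simple, or separable and prime. Then all separable
unital norm-closed subalgebras of $\Q(\B)$ are reflexive if and only if $\B$
has a nonzero ideal which is isomorphic to $\K$ or is simple and purely
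infinite.
\label{cor:simple}
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
If $\Q(\B)$ is not prime, Theorem \ref{thm:main1} gives a nonreflexive
separable unital sub-C*-algebra. So assume that it is prime. Let $\{d_n\}$ be
a sequence in $\Mul(\B)_+\setminus\B$ with no common nonzero lower bound in
$\B_+$, and take $\phi_k$ from Lemma \ref{lem:blocks}.

\emph{Step 1: the algebra.} Represent $\B$ faithfully and nondegenerately on
$\LL$, so that $\Mul(\B)\subseteq\bb(\LL)$. As $\phi_k$ has order zero, we may
identify $\overline{\phi_k(1)\LL}$ with $Q_k\hh\otimes\LL_k$ in such a way
that $\phi_k(T)=T\otimes b_k$, where $b_k$ is a positive operator of norm one
on a Hilbert space $\LL_k$. Put $\LL_\infty=\bigoplus\LL_k$. The space
$\bigoplus_k(Q_k\hh\otimes\LL_k)$ is a subspace both of $\LL$ and of
$\hh\otimes\LL_\infty$, and we extend operators on it by zero to either one.
For $T\in\bb(\hh)$, put
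\[
\Psi_0(T)=\bigoplus_k(Q_kTQ_k\otimes1_{\LL_k}),\qquad
\Psi(T)=\sum_k\phi_k(Q_kTQ_k)\in\Mul(\B).
\]
With $h=\Psi(1)$, we have $\Psi(T)=h\Psi_0(T)=\Psi_0(T)h$. Let $R=\Psi_0(1)$
and $R_n=\Psi_0(P_n)$. The projection $R_n$ involves only the summands with
$k\geq n$, so
\begin{equation}
\|bR_n\|\to0\qquad(b\in\B).
\label{eq:tail}
\end{equation}

Let $\C\subseteq\bb(\hh)$ be the C*-algebra generated by $\rho(\Gamma)$, $S$,
$\K(\hh)$ and some unital copy of $M_2$. It is separable and has the form
$M_2(\C_0)$. Let $\D=C^*(1,\pi\Psi(\C))$. We claim that there is a unital
*-homomorphism
\[
\mu:\D\to\C\qquad\text{with}\qquad\mu(\pi\Psi(T))=T\quad(T\in\C).
\]
Choose unit vectors $\eta_k\in\LL_k$ with $\|b_k\eta_k-\eta_k\|\to0$, and
define $Y_k:\hh\to\LL$ by $Y_k\xi=Q_k\xi\otimes\eta_k$. Then
$\|Y_k\xi\|\to\|\xi\|$ and $\|\Psi(T)Y_k\xi-Y_kT\xi\|\to0$ for $\xi\in\hh$,
while $\|bY_k\|\to0$ for $b\in\B$. It follows that
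\[
\|q(T_1,\dots,T_m)\|\leq\|q(\Psi(T_1),\dots,\Psi(T_m))+b\|
\]
for every noncommutative *-polynomial $q$, all $T_i\in\C$ and all $b\in\B$.
This proves the claim.

Let $\J=\ker\mu$, and let $\A$ be the algebra of Lemma \ref{lem:triangular}.
Choose $K\in\K(\hh)$ which is not upper triangular in $M_2(\C_0)$. Then
$x=\pi\Psi(K)$ is not in $\A$. We will show that $x\in\Alg(\Lat(\A))$. By
Lemma \ref{lem:triangular}, it suffices to prove that $fx=0$ for every
projection $f\in\D'$ with $f\J=0$.

Fix such an $f$. Lift it to a positive contraction $\tilde f\in\Mul(\B)$, and
put $F=h\tilde fh$. Since $1-\pi(h)\in\J$, we have $\pi(F)=f$. As $F=RFR$, we
may regard $F$ as an operator on $\hh\otimes\LL_\infty$.

\emph{Step 2: Lemma \ref{lem:T} applies to $F$.} For $T\in\C$,
\[
[F,\Psi_0(T)]=[F,\Psi(T)]+F(1-h)\Psi_0(T)-\Psi_0(T)(1-h)F,
\]
where $[F,\Psi(T)]$ and $F(1-h)$ belong to $\B$. If $T=\rho(g)$ or $T=S$, then
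$\Psi_0(T)$ maps the range of $R_n$ into that of $R_n$ or $R_{n+1}$,
respectively. So $\|[F,\Psi_0(T)]R_n\|\to0$ for these $T$, by (\ref{eq:tail}).

As $\rho(g)\otimes1$ commutes with $R$, we have
$[F,\rho(g)\otimes1]=[F,\Psi_0(\rho(g))]$. To treat $S$, let
$\Delta=\bigoplus_k(P_k\otimes1_{\LL_k})$. Then
$\Psi_0(S)=R(S\otimes1)=(S\otimes1)(R-\Delta)$, and in particular
$\Psi(S)\Delta=0$. Therefore
\begin{align*}
[F,S\otimes1]&=[F,\Psi_0(S)]-(S\otimes1)\Delta F\\
&=[F,\Psi_0(S)]-(S\otimes1)\Delta\big(1-\Psi(S)^*\Psi(S)\big)F.
\end{align*}
Here $(1-\Psi(S)^*\Psi(S))F\in\B$, because $S^*S=1$ and $f\J=0$. Also
$F^2-F\in\B$. Thus each operator $X$ in (\ref{eq:small}) satisfies $X=XR$ and
$\|XR_n\|\to0$. Since $R(P_n\otimes1)=R_n$, Lemma \ref{lem:T} gives
\begin{equation}
\|F_n^2-F_n\|\to0,\qquad\|F_{n+1}-F_n\|\to0.
\label{eq:slide}
\end{equation}

\emph{Step 3: $\|F_N\|\leq\frac12$ for some $N$.} Fix a unit vector
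$\xi_0\in\hh_1$, with rank one projection $E$, and put $G_n=E\otimes F_n$. Let
$\xi_1,\dots,\xi_{\nu_n}$ be an orthonormal basis of $\hh_n$, and let $T_i$ be
the rank one partial isometry taking $\xi_0$ to $\xi_i$. Then
$\Psi_0(T_i)=R(T_i\otimes1)$, so
\[
G_n=\frac1{\nu_n}\sum_i\Psi_0(T_i)^*F\Psi_0(T_i)
=\frac1{\nu_n}\sum_i\Psi(T_i)^*\tilde f\,\Psi(T_i)\in\Mul(\B).
\]
Moreover, $\Psi(T_i)^*\Psi(T_i)=\sum_{k\geq n}\phi_k(E)^2$. Hence
$0\leq G_n\leq\beta_n$, where $\beta_n=\sum_{k\geq n}\phi_k(1)$.

By (\ref{eq:slide}), there is $N$ such that, for $n\geq N$, the spectral
projections $p_n=\chi_{(1/2,1]}(G_n)$ belong to $\Mul(\B)$ and satisfy
$\|p_{n+1}-p_n\|<1$. They are therefore all equivalent in $\Mul(\B)$. As
$p_n\leq2\beta_n$ and the $\beta_n$ decrease, $p_N\preceq\beta_n$ for every
$n$.

Let $b$ be a positive element of $p_N\B p_N$. Then $b\preceq\beta_n$. Since
$b\in\B$, it is a norm limit of elements $z^*\beta_nz$ with $z\in\B$, and
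hence of elements $z^*(\sum_{k=n}^l\phi_k(1))z$. So $b\preceq d_n$ for all
$n$, which forces $b=0$. Thus $p_N=0$, and $\|F_N\|\leq\frac12$.

\emph{Step 4: conclusion.} The map $\lambda(T)=f\pi\Psi(T)$ is a
*-homomorphism on $\C$, because $f$ commutes with $\D$ and annihilates $\J$.
Let $\{E_{ij}\}$ be matrix units of $\bb(\hh_N)\subseteq\C$. Then
\[
\frac1{\nu_N}\sum_{i,j}\Psi(E_{ij})F\Psi(E_{ji})=h(P_N\otimes F_N)h.
\]
The image of the left-hand side in $\Q(\B)$ is the projection $\lambda(P_N)$,
and the right-hand side has norm at most $\frac12$. So $\lambda(P_N)=0$. As
$\K(\hh)$ is simple, $\lambda$ vanishes on it, and $fx=\lambda(K)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
By Theorems \ref{thm:main2} and \ref{thm:main3}, we must show that such an
ideal exists if and only if $\B$ has the lower bound property.

Let $\I$ be such an ideal. There is a nonzero $b\in\I_+$ which is Cuntz below
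every nonzero element of $\I_+$. As $\I$ is essential in $\Mul(\B)$, we have
$d\I d\neq0$, and so $b\preceq d$, for every nonzero $d\in\Mul(\B)_+$.

Conversely, assume the lower bound property. We claim that for every sequence
$\{x_k\}$ of nonzero elements of $\B_+$, there is a nonzero $b\in\B_+$ such
that, for all $n$ and all $\delta>0$,
\begin{equation}
(b-\delta)_+\preceq x_n\oplus\dots\oplus x_l\quad\text{for some }l\geq n.
\label{eq:claim}
\end{equation}
Indeed, $(1-e_i)\B x_k\neq0$ for all $i$, because $\B$ is prime and nonunital.
So there are windows $r_k$ and elements $z_k\in\B$ such that
$y_k=r_kz_kx_kz_k^*r_k$ has norm one. By (\ref{eq:windows}), the elements
$d_n=\sum_{k\geq n}y_k$ are not in $\B$. Let $b$ be a common nonzero lower
bound. It lies within $\delta$ of some $z^*(\sum_{k=n}^ly_k)z$, and
(\ref{eq:claim}) follows from \cite{Rordam}, Proposition 2.2.

Next we find a nonzero simple ideal $\I$. If $\B$ is simple, take $\I=\B$. If
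$\B$ is separable and prime, there is a decreasing sequence of nonzero ideals
$\I_k$ such that every nonzero ideal contains one of them. Taking
$x_k\in\I_k$ in (\ref{eq:claim}) shows that $\I=\bigcap\I_k$ is nonzero. It is
the smallest nonzero ideal, and hence is simple.

The ideal $\I$ is $\sigma$-unital, and it is nonunital because it is essential
in $\B$. So if it is elementary, then $\I\cong\K$. Otherwise, let $a\in\I_+$
be nonzero. Choose pairwise orthogonal nonzero positive elements
$a_k\in\overline{a\I a}$. By Glimm's lemma, there are nonzero $x_k\in\I_+$
with $x_k^{\oplus k}\preceq a_k$. Take $b$ as in (\ref{eq:claim}), and let
$0<\delta<\|b\|$. Then $b'=(b-\delta)_+$ is a nonzero element of $\I$, and for
each $n$ there is $l$ with
\[
(b')^{\oplus n}\preceq a_n\oplus\dots\oplus a_l\preceq a.
\]
As $\I$ is simple, it follows that $c\preceq a$ for every $c\in\I_+$. So $\I$
is purely infinite.
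\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:C}]
The implication (3)$\Rightarrow$(2) is Theorem \ref{thm:main2},
(2)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(3) is Theorem
\ref{thm:main3}. The last statement is contained in Corollary
\ref{cor:simple}.
\end{proof}

For example, let $\{p_n\}$ be a strictly increasing sequence of projections in
a UHF algebra $\mathcal U$, and let $\B=\overline{\bigcup p_n\mathcal Up_n}$.
Then $\B$ has continuous scale, so $\Q(\B)$ is simple \cite{Lin}. The
bicommutant theorem holds in $\Q(\B)$, but the reflexivity theorem does not.

Finally, neither countability hypothesis in Theorem \ref{Th:B} can be removed.
There is a nonseparable unital sub-C*-algebra of the Calkin algebra which
differs from its bicommutant \cite{BC}. As for $\sigma$-unitality, every
continuous function from the ordinal space $[0,\omega_1)$ to the Cuntz algebra
$\mathcal O_2$ is eventually constant. So the corona of
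$C_0([0,\omega_1),\mathcal O_2)$ is the simple algebra $\mathcal O_2$, in which
the canonical UHF subalgebra is proper and has trivial relative commutant.

\end{document}
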